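\documentclass[12pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\E}{\mathbf{E}}
\renewcommand{\Pr}{\mathbf{Pr}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\eps}{\varepsilon}
\allowdisplaybreaks

\title{Worst-case consensus times for discordant voting}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In discordant voting, each vertex of a connected $n$-vertex graph is red or blue. At each step a random vertex which disagrees with a neighbour either pulls the colour of such a neighbour, or pushes its own colour to one. We study the maximum of the expected time to consensus, over all connected graphs and all initial colourings. For pull voting we find the maximum exactly for all large $n$. It equals $(1+1/n+O(n^{-2}))2^{n-1}$, and is attained only by the complete graph with a balanced colouring. For push voting we show that the maximum is superexponential, and lies between $n^{(1/8-o(1))n}$ and $n^{(1/4+o(1))n}$.
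\end{abstract}

\section{Introduction}

A voting process seeks agreement among the vertices of a graph by letting neighbours copy one another. In \emph{discordant} voting, only neighbours who disagree interact. Processes of this kind arose in models of opinion formation, such as that of Holme and Newman~\cite{HN}. There are three usual update rules.
\begin{quote}
\emph{Push:} A random discordant vertex recolours a random opposing neighbour.\\
\emph{Pull:} A random discordant vertex adopts the opposing colour.\\
\emph{Oblivious:} A random endpoint of a random discordant edge changes colour.
\end{quote}
Let $T$ be the number of steps until all vertices agree.

Cooper, Dyer, Frieze and Rivera~\cite{CDFR} showed that $\E T$ is very sensitive to the rule and to the graph. Under the oblivious rule it is $r(n-r)$ on every connected graph, where $r$ vertices start red. On the complete graph $K_n$ with a balanced colouring, push takes $\Theta(n\log n)$ expected steps and pull takes $\Theta(2^n)$. On the cycle both take $\Theta(n^2)$. They also analysed the star, and gave lower bounds of the form $2^{cn}$ for push on the double star and for both rules on the barbell. Later, Cooper and Rivera~\cite{CR} studied mixtures of push and pull on $K_n$, and Pongr\'acz~\cite{Pon} found the asymptotic running time on the cycle.

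These results for push and pull concern particular graphs. For an arbitrary connected graph, the only upper bound we know of is the elementary one: a step enlarges the majority with probability at least $1/n$, so $\E T\le n^{n/2+1}$. In this paper we ask how slow the two rules can really be.

For pull voting we give an exact answer. Put
\begin{equation}\label{hstar}
h^*_n=\sum_{j=0}^{\lfloor n/2\rfloor-1}\frac{1}{2\binom{n-1}{j}}\sum_{i=j+1}^{n-j-1}\binom ni
=\Big(1+\frac1n+O(n^{-2})\Big)2^{n-1}.
\end{equation}

\begin{theorem}\label{main}
For all sufficiently large $n$, every connected $n$-vertex graph $G$ and every initial colouring,
\[
\E T(\text{Pull})\le h^*_n .
\]
Equality holds if and only if $G=K_n$ and the sizes of the colour classes differ by at most one.
\end{theorem}

Thus the $O(2^n)$ bound of~\cite{CDFR} for $K_n$ holds for every connected graph, and no bottleneck can make pull voting slower than it is on $K_n$. The main step is a bound which improves as the graph becomes sparser. It involves the Caro--Wei parameter
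\[
\Gamma=\Gamma(G)=\sum_{v\in V}\frac1{d(v)+1},
\]
where $d(v)$ is the degree of $v$.

\begin{theorem}\label{general}
For all sufficiently large $n$, every connected $n$-vertex graph and every initial colouring,
\[
\E T(\text{Pull})\le n^{20}\,2^n e^{-\Gamma/30}.
\]
\end{theorem}

A graph of average degree $d$ has $\Gamma\ge n/(d+1)$. So for bounded $d$ the base of the exponential is strictly less than $2$.

In view of the examples in~\cite{CDFR}, one might expect a bound $C^n$ for push voting as well. There is no such bound.

\begin{theorem}\label{push}
The maximum of $\E T(\text{Push})$, over connected $n$-vertex graphs and initial colourings, satisfies
\[
n^{(1/8-o(1))n}\le \max \E T(\text{Push})\le n^{(1/4+o(1))n}.
\]
The lower bound holds for a balanced colouring of two complete bipartite graphs joined by an edge.
\end{theorem}

This fixes the order of the exponent, but not its constant. We expect that $1/8$ is correct, but have not proved it. We also do not know whether Theorem~\ref{main} holds for every $n$. Table~\ref{tab} summarises the results.

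\begin{table}[ht]
\centering
\begin{tabular}{|l|c|c||c|c|}
\hline
&\multicolumn{2}{c||}{Previous bounds}&\multicolumn{2}{c|}{This paper}\\
\cline{2-5}
&Lower \cite{CDFR}&Upper&Lower&Upper\\
\hline\hline
Pull&$\Omega(2^n)$&$n^{n/2+1}$&$h_n^*$&$h_n^*$\\
\hline
Push&$2^{\Omega(n)}$&$n^{n/2+1}$&$n^{(1/8-o(1))n}$&$n^{(1/4+o(1))n}$\\
\hline
\end{tabular}
\caption{Worst-case expected time to consensus on connected $n$-vertex graphs.}\label{tab}
\end{table}

In continuous time, pull voting is the \emph{threshold voter model} of Cox and Durrett~\cite{CD}. We borrow two facts from that theory: the model is monotone, and it has an annihilating dual. On $\mathbb Z^d$, Liggett~\cite{Lig} determined when the two colours coexist. Handjani~\cite{Han} proved that, in those cases, the process loses its initial bias unless it reaches consensus. Our Lemma~\ref{hide} is a quantitative statement in the same spirit for an arbitrary finite graph.

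\subsection*{The discordant voting model}

Let $G=(V,E)$ be connected, with $n=|V|$, and let $N[v]$ consist of $v$ and its neighbours. A \emph{configuration} is a vector $x\in\{0,1\}^V$, where $1$ means red and $0$ means blue. A vertex is \emph{discordant} if it has a neighbour of the other colour. A step selects a discordant vertex $v$ uniformly at random, and then a neighbour $u$ of the other colour uniformly at random. Under push, $u$ changes colour. Under pull, $v$ changes colour.

We write $x^u$ for $x$ with the colour of $u$ changed, $x^{u\to1}$ for $x$ with $u$ made red, and $\bar x$ for $x$ with all colours changed. A function $f$ is \emph{odd} if $f(\bar x)=-f(x)$. Let $\cF$ be the set of increasing odd functions $f:\{0,1\}^V\to[-1,1]$. Throughout, $n$ is sufficiently large, implied constants are absolute, and logarithms are natural.

\subsection*{Structure of the paper}

If every vertex is red with probability about $1/2$, then positive correlation gives consensus with probability at least about $2^{-n}$. The obstacle is that a bias may persist in a large monochromatic region. We show that such a region also makes consensus more likely, and that this gain outweighs the delay.

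Section~\ref{tools} sets up the tools. Section~\ref{secgen} proves Theorem~\ref{general}, which leaves only the graphs with $\Gamma=O(\log n)$. Section~\ref{secdense} compares these with a random walk on the hypercube, and proves Theorem~\ref{main}. Section~\ref{secpush} proves Theorem~\ref{push}, and can be read independently.

\section{Marks, duality and positive correlation}\label{tools}

Give each vertex two Poisson processes of rate $1$, its \emph{up marks} and \emph{down marks}, all independent. At an up mark of $v$, replace the colour of $v$ by the maximum over $N[v]$. At a down mark, replace it by the minimum. In the resulting process $X_t$, discordant vertices flip at rate $1$ and other vertices do not flip. Its jump chain is therefore pull voting. If $\tau$ is the time at which $X_t$ reaches consensus, then
\begin{equation}\label{Ttau}
\E T\le n\,\E\tau .
\end{equation}

For $H\subseteq V$, let $Y^H_t$ be driven by the same marks, except that a vertex of $H$ turns red at every up mark and blue at every down mark. Thus $Y^\emptyset=X$. These processes are symmetric in the colours and increasing in the initial configuration. They are also \emph{increasing in the marks}: adding up marks or deleting down marks can only increase them.

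We use the \emph{Harris inequality}: bounded functions which are increasing in the marks are positively correlated~\cite[Theorem 20.4]{LP}. It remains valid if, in some time interval, the marks have prescribed positions and independent uniformly random types~\cite{Har}. In particular, $\E\prod_i F_i\ge\prod_i\E F_i$ for non-negative increasing $F_i$.

The next lemma is a form of the duality in~\cite{CD}. Fix $H\subseteq V$ and $\eta\ge0$. The \emph{dual chain} moves on the subsets $A\subseteq V$ of odd size. At rate $2$, each $v\in A\setminus H$ replaces $A$ by $(A\setminus\{v\})\triangle S$, where $S$ is a uniformly random subset of $N[v]$ of odd size. The chain is killed at rate $2|A\cap H|+\eta|A|$.

\begin{lemma}\label{dual}
Let $W_t$ be the process $Y^H_t$ with added noise, which resets each vertex to a uniformly random colour at rate $\eta$. Suppose that, from every start, the dual chain survives to time $t$ with probability at most $\kappa$. Then $|\E_x f(W_t)|\le 2^{n/2}\kappa$ for all $x$ and all $f\in\cF$.
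\end{lemma}

\begin{proof}
Let $\chi_A(x)=\prod_{v\in A}(2x(v)-1)$. If $N[v]$ is monochromatic, then $\chi_S(x)=\chi_{\{v\}}(x)$ for every odd $S\subseteq N[v]$. Otherwise take $a,b\in N[v]$ of different colours. The map $S\mapsto S\triangle\{a,b\}$ reverses the sign of $\chi_S(x)$, so its average over odd $S$ is zero.

Hence the generator of $W_t$ maps $\chi_A$ to
\[
\sum_{v\in A\setminus H}2\big(\E_S\,\chi_{(A\setminus\{v\})\triangle S}-\chi_A\big)-\big(2|A\cap H|+\eta|A|\big)\chi_A .
\]
This is the generator of the dual chain, acting on the index $A$. It follows that $|\E_x\chi_A(W_t)|\le\kappa$ when $|A|$ is odd. An odd function is a linear combination of these $\chi_A$. By Parseval's identity and Cauchy--Schwarz, the absolute values of its coefficients sum to at most $2^{n/2}$.
\end{proof}

We next turn a lack of bias into a chance of consensus. The set $I$ in the proof is the random independent set familiar from the Caro--Wei bound (see~\cite{AS}).

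\begin{lemma}\label{gain}
Let $Y=Y^H$ start from a fixed configuration, and suppose that $|\E f(Y_s)|\le\delta\le1$ for all $f\in\cF$. Then
\[
\Pr(Y_{s+1}\equiv1)\ge(1-\delta)^n\,2^{-n}\exp\Big(\frac13\sum_{v\notin H}\frac1{d(v)+1}\Big).
\]
\end{lemma}

\begin{proof}
Condition on the positions, but not the types, of the marks in $(s,s+1]$. Let $I$ be the set of $v\notin H$ such that $N[v]$ has a mark in this interval, and the last such mark is at $v$. Then $I$ is an independent set, and the last mark at $v\in I$ influences no other update. Let $Y'$ be the configuration at time $s+1$ when these last marks are deleted.

The function $x\mapsto 2\Pr(Y'(v)=1\mid Y_s=x)-1$ belongs to $\cF$, so $\E Y'(v)\ge(1-\delta)/2$ for every $v$. If $Y'$ is red outside $I$, then the vertices $v\in I$ end up red independently, with probabilities $(1+Y'(v))/2$. By the Harris inequality, the conditional probability that $Y_{s+1}\equiv1$ is at least
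\[
\E\Big[\prod_{v\notin I}Y'(v)\prod_{v\in I}\frac{1+Y'(v)}2\Big]\ge(1-\delta)^n\,2^{-n}(3/2)^{|I|}.
\]
Finally, for $v\notin H$,
\[
\Pr(v\in I)=\frac{1-e^{-2(d(v)+1)}}{d(v)+1}\ge\frac{0.98}{d(v)+1}.
\]
The lemma follows from Jensen's inequality, since $(3/2)^{0.98}>e^{1/3}$.
\end{proof}

\section{Pull voting on general graphs}\label{secgen}

Say that a configuration $y$ is \emph{neutral at time $t$} if $|\E_y f(X_t)|\le1/n$ for all $f\in\cF$. The semigroup of $X$ preserves $\cF$, so $y$ is then neutral at all later times.

If $x$ contains both colours, let $\rho(x)$ be the largest distance from a vertex to the set of vertices of the other colour. We use the potential
\[
\psi(x)=2^{0.9\rho(x)},
\]
with $\psi=0$ at consensus. We will show that a small potential leads quickly to neutrality, and that neutrality bounds the potential in terms of the probability of consensus.

\subsection*{Moving a colour along a path}

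It is important that the base in the following lemma is less than $2$.

\begin{lemma}\label{path}
There are an absolute constant $c>0$ and times $w_1,\dots,w_n=O(n)$ with the following property. If $x$ has a red vertex within distance $j$ of $u$, then
\[
\Pr_x(X_{w_j}(u)=1)\ge c\,2^{-0.9j}/n .
\]
\end{lemma}

\begin{proof}
Take a walk $v_0,v_1,\dots$ which starts at a red vertex, reaches $u$ within $j$ steps, and then alternates between $u$ and a neighbour $u'$. We pass the red colour along the walk in stages of two steps. In the first stage we track a set of vertices known to be red, starting from $\{v_0\}$.
\begin{itemize}
\item From $\{v_0\}$, an up mark at $v_1$ leads to $\{v_0,v_1\}$, and a down mark at $v_0$ is a failure.
\item From $\{v_0,v_1\}$, an up mark at $v_2$ is a success, and a down mark at $v_0$ or $v_1$ removes that vertex from the set.
\item From $\{v_1\}$, an up mark at $v_2$ is a success, and a down mark at $v_1$ is a failure.
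\end{itemize}
In each state the listed Poisson processes are distinct, even if $v_2=v_0$. So the law of the outcome and duration does not depend on the walk. The success probability $p$ satisfies $p=\frac12(\frac13+\frac16+\frac p3)$, giving $p=0.3>2^{-1.8}$. Choose a constant $t_0$ such that success occurs within time $t_0$ with probability at least $2^{-1.8}$.

After a success $v_2$ is red, and the next stage starts there. Put $i=\lceil j/2\rceil$. With probability at least $2^{-0.9j-0.9}$, the first $i$ stages all succeed by time $it_0$. Hence there is an integer $w\le it_0+1$, depending only on $j$, such that they all succeed and finish in $(w-1,w]$ with probability $\Omega(2^{-0.9j}/n)$.

At the finishing time, $u$ or $u'$ is red. With probability $e^{-4}(1-e^{-1})$, there is an up mark at $u$ in the next unit of time, and no down mark at $u$ or $u'$ in the next two units. Then $u$ is red at time $w_j=w+1$.
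\end{proof}

\subsection*{A small potential gives neutrality}

By Lemma~\ref{dual}, weak noise removes all bias. The idea of the next proof is that the process already makes, by itself, any change that the noise could make. Adding the noise therefore has little effect.

\begin{lemma}\label{hide}
Let $t\ge n^5$, and suppose that
\[
\Pr_y(\tau\le t)\le n^{-4},\qquad \int_0^t\E_y\psi(X_s)\,ds\le t^2n^{-15}.
\]
Then $y$ is neutral at time $t$.
\end{lemma}

\begin{proof}
Fix $f\in\cF$. Let $W$ be as in Lemma~\ref{dual}, with $H=\emptyset$ and $\eta=n/t$, and put $g_s(x)=\E_xf(W_{t-s})$. Then $g_s\in\cF$. The dual chain is killed at rate at least $\eta$, so $|g_0|\le2^{n/2}e^{-n}$. The noise has generator
\[
\cN g(x)=\frac\eta2\sum_{u\in V}\big(g(x^u)-g(x)\big),
\]
and $|\cN g_s|\le n^2/t$. For the noiseless process $X$ started at $y$, Dynkin's formula shows that
\[
M_s=g_s(X_s)-g_0(y)+\int_0^s\cN g_r(X_r)\,dr
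\]
is a martingale, with $M_0=0$ and $|M_t|\le2n^2$. Thus
\begin{equation}\label{duhamel}
|\E f(X_t)|\le2^{n/2}e^{-n}+\int_0^t\E|\cN g_r(X_r)|\,dr .
\end{equation}
For $w\le r\le t$, let $V(r,w)=\E\big(g_r(X_r)-g_{r-w}(X_{r-w})\big)^2$. Martingale increments are orthogonal, so
\begin{equation}\label{qv}
\int_w^tV(r,w)\,dr\le2w\,\E M_t^2+2t(n^2w/t)^2\le10n^4w .
\end{equation}

Fix a vertex $u$, and put $\Delta_r=g_r(X_r^{u\to1})-g_r(X_r)\in[0,2]$. Let $w_0=0$ and $w^*=\max_jw_j$, and take $w^*\le r\le t$. For $0\le j<n$, let $A_j$ be the event that there is a red vertex within distance $j$ of $u$ at time $r-w_j$. We claim that, for $j\ge1$,
\begin{equation}\label{second}
\E[\Delta_r^2;A_j]\le(2n/c)\,2^{0.9j}\,V(r,w_j).
\end{equation}
Condition on a value of $X_{r-w_j}$ for which $A_j$ holds, and put $a=g_{r-w_j}(X_{r-w_j})$. Write $z_+=\max(z,0)$. Both $(g_r(X_r^{u\to1})-a)_+^2$ and $X_r(u)$ are increasing in the marks. So, under this conditioning, the Harris inequality gives
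\[
\E\big(g_r(X_r^{u\to1})-a\big)_+^2\cdot\Pr(X_r(u)=1)\le\E\big(g_r(X_r)-a\big)_+^2 .
\]
Also $\Delta_r^2\le2(g_r(X_r^{u\to1})-a)_+^2+2(a-g_r(X_r))_+^2$. Together with Lemma~\ref{path}, this proves~\eqref{second}.

On $A_0$ we have $\Delta_r=0$. If $\tau>t$ then $A_{n-1}$ holds. If $\tau>t$ and $A_{j-1}$ fails, then $\rho(X_{r-w_{j-1}})\ge j$, so
\[
\Pr(A_{j-1}^c,\ \tau>t)\le2^{-0.9j}\,\E\psi(X_{r-w_{j-1}}).
\]
Splitting according to the least $j$ for which $A_j$ holds, and using Cauchy--Schwarz,
\begin{align*}
\E[\Delta_r;\tau>t]&\le\sum_{j=1}^{n-1}\Big(\E[\Delta_r^2;A_j]\;\Pr(A_{j-1}^c,\ \tau>t)\Big)^{1/2}\\
&\le\sum_{j=1}^{n-1}\Big((2n/c)\,V(r,w_j)\,\E\psi(X_{r-w_{j-1}})\Big)^{1/2}.
\end{align*}
Integrate over $r$ and apply Cauchy--Schwarz again. By~\eqref{qv} and the hypotheses,
\[
\int_0^t\E\Delta_r\,dr\le2w^*+2tn^{-4}+n\cdot O\big((n\cdot n^5\cdot t^2n^{-15})^{1/2}\big)=O(tn^{-3.5}).
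\]
By symmetry, the same bound holds for the effect of making $u$ blue. Summing over $u$ and multiplying by $\eta/2$, the integral in~\eqref{duhamel} is $O(n^{-1.5})$. Hence $|\E f(X_t)|\le1/n$.
\end{proof}

\subsection*{Neutrality bounds the potential}

\begin{lemma}\label{ball}
If $y$ is neutral at time $s$, then
\begin{align}
\Pr_y(\tau\le s+1)&\ge\tfrac14\,2^{-n}e^{\Gamma/3},\label{b1}\\
\E_y\psi(X_s)&\le4n^2\,2^ne^{-\Gamma/30}\,\Pr_y(\tau\le s+1).\label{b2}
\end{align}
\end{lemma}

\begin{proof}
Since $(1-1/n)^n\ge1/4$, inequality~\eqref{b1} is Lemma~\ref{gain} with $H=\emptyset$.

Put $\pi=2^n\Pr_y(\tau\le s+1)$. At time $s$, each vertex has each colour with probability at least $(1-1/n)/2$. For any nonempty $D\subseteq V$, the Harris inequality gives
\[
\Pr(X_s\equiv1)\ge\tfrac14\,2^{|D|-n}\,\Pr(D\text{ is red at time }s),
\]
and likewise for blue. So $D$ is monochromatic at time $s$ with probability at most $4\pi2^{-|D|}$.

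If $\rho(X_s)=j$, then some ball of radius $j-1$ is monochromatic and contains at least $j$ vertices. Summing over centres and radii gives $\E[2^{\rho(X_s)};\tau>s]\le4n^2\pi$. By Jensen's inequality and~\eqref{b1},
\[
\E\psi(X_s)\le(4n^2\pi)^{0.9}\le4n^2\pi\,(4\pi)^{-0.1}\le4n^2\pi\,e^{-\Gamma/30}.\qedhere
\]
\end{proof}

\subsection*{Proof of Theorem~\ref{general}}

Fix an initial configuration $x$, and put $m=\E_x\tau$. By~\eqref{Ttau} it suffices to derive a contradiction from
\begin{equation}\label{contra}
m>n^{19}\,2^ne^{-\Gamma/30}.
\end{equation}
Since $\Gamma\le n/2$, this implies $m>n^{19}2^{0.97n}$.

Define a probability distribution on the non-consensus configurations by
\[
\nu(y)=\frac1m\int_0^\infty\Pr_x(X_t=y)\,dt .
\]
For every $s\ge0$ and every non-consensus $y$, the Markov property gives
\begin{equation}\label{nu}
\Pr_\nu(X_s=y)\le\nu(y),\qquad
\Pr_\nu(\tau\le s)=\frac1m\int_0^\infty\Pr_x(t<\tau\le t+s)\,dt\le\frac sm .
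\end{equation}

Let $t_i=2^in^5$, and let $i^*\le n$ be the least $i$ with $t_i\ge n^{15}2^{0.9n}$. Then $t_i/m\le2^{-0.07n}$ for $i\le i^*$. Let $b_i$ be the $\nu$-measure of the configurations which are neutral at time $t_i$. We will show that $b_{i^*}$ is close to $1$, and then halve the time repeatedly.

At $t=t_{i^*}$, the second hypothesis of Lemma~\ref{hide} holds for every $y$, because $\psi\le2^{0.9n}$. By~\eqref{nu} and Markov's inequality, the first hypothesis fails on a set of measure at most $n^4t/m$. So $b_{i^*}=1-o(1)$.

Now let $t=t_i$ with $1\le i\le i^*$. Choose $y$ according to $\nu$, run the process from $y$, and put $z=X_t$. Let $\mathcal B$ be the event that $y$ is neutral at time $t$. By~\eqref{b2}, \eqref{nu} and~\eqref{contra},
\[
\E\Big[\int_0^{t/2}\E_z\psi(X_s)\,ds\,;\,\mathcal B\Big]\le\frac t2\cdot4n^22^ne^{-\Gamma/30}\cdot\frac{2t}m\le4t^2n^{-17}.
\]
So the probability that $\mathcal B$ holds and the integral exceeds $(t/2)^2n^{-15}$ is at most $16n^{-2}$. Also $\E\,\Pr_z(\tau\le t/2)\le2t/m$, so $\Pr_z(\tau\le t/2)$ exceeds $n^{-4}$ with probability at most $n^{-2}$.

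By Lemma~\ref{hide}, with probability at least $b_i-17n^{-2}$ the configuration $z$ is not a consensus and is neutral at time $t/2$. The first part of~\eqref{nu} now gives
\[
b_{i-1}\ge b_i-17n^{-2}.
\]
Hence $b_0\ge1/2$. By~\eqref{b1} and~\eqref{nu}, $(n^5+1)/m\ge\frac18\,2^{-n}e^{\Gamma/3}$, which contradicts~\eqref{contra}.\qed

\section{Pull voting on dense graphs}\label{secdense}

\subsection*{The complete graph}

On $K_n$ the number of blue vertices is a birth-and-death chain, as in~\cite{CDFR}. Let $h_j$ be the value of $\E T$ when $j$ vertices are blue, and put $d_j=h_{j+1}-h_j$. For $0<j<n$ we have $nh_j=n+jh_{j-1}+(n-j)h_{j+1}$, which is equivalent to
\[
\binom{n-1}{j}d_j-\binom{n-1}{j-1}d_{j-1}=-\binom nj .
\]
By symmetry $d_{n-1-j}=-d_j$. Summing the recurrence from $j+1$ to $n-1-j$ gives
\[
2\binom{n-1}jd_j=\sum_{i=j+1}^{n-j-1}\binom ni\qquad(0\le j\le n/2-1).
\]
Thus $h_1=2^{n-1}-1$, and $h_j$ increases strictly up to $h_{\lfloor n/2\rfloor}=h_n^*$. The terms with $j\ge2$ contribute $O(2^n/n^2)$, which gives the estimate in~\eqref{hstar}.

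It remains to show that $\E T<h^*_n$ when $G\ne K_n$. If $\Gamma>700\log n$, this follows from Theorem~\ref{general}. For the rest of the section we assume that $G\ne K_n$ and $\Gamma\le700\log n$.

\subsection*{The core}

Put
\[
k=\lceil n^{0.9}\rceil,\qquad\Lambda_0=\exp(n^{0.75}),\qquad\Lambda=\exp(n^{0.8}).
\]
Repeatedly delete vertices with fewer than $k$ remaining neighbours. Let $H$ be the set that remains, and let $\lambda=n-|H|$. At most $(k-1)\lambda$ edges meet the deleted vertices, so $\sum_{v\notin H}(d(v)+1)\le2k\lambda$. By convexity,
\begin{equation}\label{core}
\sum_{v\notin H}\frac1{d(v)+1}\ge\frac\lambda{2k}.
\end{equation}
In particular $\lambda=O(n^{0.9}\log n)$, and $|H|\ge n/2$.

At most $(\sqrt n+1)\Gamma$ vertices have degree at most $\sqrt n$. A shortest path contains at most $3\sqrt n$ vertices of larger degree, since no vertex is adjacent to more than three of its vertices. Hence $G$ has diameter $O(\sqrt n\log n)$.

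Call a configuration \emph{red-rich} if every vertex of $H$ has at least $k/10$ red neighbours in $H$.

\begin{lemma}\label{rich}
From any start, with probability at least $1-n^{-3}$, the process $X$ is red-rich or all blue at some time in $[0,\Lambda_0]$.
\end{lemma}

\begin{proof}
An $N$-vertex graph of minimum degree at least $k$ has a dominating set of size at most $N(1+\log(k+1))/(k+1)$~\cite[Theorem 1.2.2]{AS}. Take such a set in $G[H]$, and join its vertices by shortest paths to one red vertex. This gives a connected set $S$ of size $m=O(n^{0.6}\log^2n)$. Order $S$ from the red vertex, so that each later vertex has an earlier neighbour.

With probability at least $e^{-2m}(2m)^{-m}$, there is no down mark on $S$ during $[0,2]$, and for each $i$ the $i$th vertex has an up mark in $((i-1)/m,i/m)$. Then $S$ is red throughout $[1,2]$. In that case a vertex of $H\setminus S$ is red at time $2$ if it has an up mark and no down mark in $[1,2]$. These events are independent, each with probability $e^{-1}(1-e^{-1})>0.23$. By the Chernoff bound, $X_2$ is then red-rich with probability at least $1/2$.

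So, from any configuration with a red vertex, $X_2$ is red-rich with probability at least $\exp(-n^{0.7})$. Repeating this $\lfloor\Lambda_0/2\rfloor$ times proves the lemma.
\end{proof}

\subsection*{Comparison with the hypercube walk}

Let $Y=Y^H$. Its restriction to $H$ is the random walk on $\{0,1\}^H$ in which each coordinate flips at rate $1$. After entering a set $\mathcal S$ of states, this walk spends expected time at least $1/(2n)$ there during the next unit of time. Hence
\begin{equation}\label{visit}
\Pr(\text{the walk visits }\mathcal S\text{ by time }\Lambda)\le2n\int_0^{\Lambda+1}\Pr(\text{it is in }\mathcal S\text{ at time }s)\,ds .
\end{equation}
If the walk does not start at $z$, it is at $z$ at time $s$ with probability at most
\[
\frac{1-e^{-2s}}2\Big(\frac{1+e^{-2s}}2\Big)^{|H|-1}.
\]
This is at most $se^{-(|H|-1)s/2}$ for $s\le1$, and at most $0.6^{|H|-1}$ for $s\ge1$. So, for any start other than $z$,
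\begin{equation}\label{avoid}
\Pr(\text{the walk visits }z\text{ by time }\Lambda)=O(1/n).
\end{equation}
Let $\beta=1-O(1/n)$ be the probability that the walk, started with exactly one blue coordinate, avoids the all-red state up to time $\Lambda$. Define
\[
\varphi=\begin{cases}1+1/(10k),&\lambda>0,\\ \beta+1/(2n^2),&\lambda=0.\end{cases}
\]

\begin{lemma}\label{flux}
If $x$ is red-rich, then $\Pr_x(X_\Lambda\equiv1)\ge\varphi\,n\Lambda2^{-n}$.
\end{lemma}

\begin{proof}
Let $Z$ follow the rules of $X$, except that a vertex of $H$ turns red at every up mark. Start $X,Y,Z$ from $x$, with the same marks. Then $Z_t\ge Y_t$ for all $t$, and the all-red state is absorbing for $Z$.

Let $\mathcal A$ be the event that, throughout $[0,\Lambda]$, every vertex of $H$ has a neighbour in $H$ which is red in $Y$. On $\mathcal A$ we have $X=Z$ up to time $\Lambda$. At any given time, the initially red vertices of $H$ are red in $Y$ independently, each with probability at least $1/2$. So~\eqref{visit} gives $\Pr(\mathcal A^c)\le2n^2(\Lambda+1)2^{-k/10}\le n^{-3}$. Both $\mathcal A$ and $\{Z_\Lambda\equiv1\}$ are increasing in the marks. By the Harris inequality,
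\begin{equation}\label{XZ}
\Pr(X_\Lambda\equiv1)\ge(1-n^{-3})\,\Pr(Z_\Lambda\equiv1).
\end{equation}

Consider the dual chain of $Y$, with $\eta=0$. Its total rate is at most $2n$. If $A$ meets $H$, it is killed at rate at least $2$. Otherwise, the distance from $A$ to $H$ decreases at rate at least $1$. In an interval of length $1/n$, the probability that exactly one event occurs, and that it is of this kind, is at least $e^{-2}/n$. By the bound on the diameter, the chain is killed within one unit of time with probability at least $\exp(-n^{0.7})$.

Lemma~\ref{dual} therefore gives $|\E f(Y_s)|\le n^{-4}$ for $f\in\cF$ and $s\ge\Lambda_0-1$. By Lemma~\ref{gain} and~\eqref{core},
\[
\Pr(Y_s\equiv1)\ge(1-n^{-3})\,2^{-n}e^{\lambda/(6k)}\qquad(s\ge\Lambda_0).
\]

Let $\mathcal E$ be the event that $Y$ is all red at some time in $[\Lambda_0,\Lambda]$. It implies $Z_\Lambda\equiv1$. Count the times in this interval at which $Y$ leaves the all-red state, after which $H$ is not all red for a period $\Lambda$. There is at most one such time. The all-red state is left at rate $|H|$, so taking expectations gives
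\begin{equation}\label{lastexit}
\Pr(\mathcal E)\ge(1-O(n^{-3}))\,\Lambda2^{-n}e^{\lambda/(6k)}(n-\lambda)\beta .
\end{equation}
If $\lambda>0$, then $e^{\lambda/(6k)}(1-\lambda/n)\beta\ge1+1/(8k)$, because $k=o(n)$. The lemma follows from~\eqref{XZ} and~\eqref{lastexit}.

Now let $\lambda=0$, so that $Y$ is the walk on $\{0,1\}^V$. Choose non-adjacent vertices $u,v$, and let $e_u$ be the configuration in which only $u$ is blue. Count the times $s\in[\Lambda_0,\Lambda-1]$ such that:
\begin{enumerate}
\item[(i)] $Y$ is at $e_u$ just before time $s$, and has avoided the all-red state since time $\Lambda_0$;
\item[(ii)] in $Y$, vertex $v$ turns blue at time $s$, and the next flip is at $u$ and comes within one unit of time;
\item[(iii)] for a period $\Lambda$ after that flip, $Y$ avoids both $e_u$ and the all-red state.
\end{enumerate}
There is at most one such time, and its existence excludes $\mathcal E$. Its existence also implies $Z_\Lambda\equiv1$. Indeed $Z\ge Y$ and $u\notin N[v]$, so $v$ has no blue neighbour in $Z$ between the two flips, and stays red. Thus $Z$ is all red after the up mark at $u$.

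Every state has probability at least $(1-n^{-3})2^{-n}$ under $Y_{\Lambda_0}$. By reversibility of the walk, for each $s$, condition (i) has probability at least $(1-n^{-3})2^{-n}\beta$. From $e_u$, the event in (ii) occurs at rate $(1-e^{-n})/n$. Given this, (iii) has probability $1-O(1/n)$, by~\eqref{avoid}. Adding the expected count to~\eqref{lastexit},
\[
\Pr(Z_\Lambda\equiv1)\ge n\Lambda2^{-n}\big(\beta+(1-o(1))n^{-2}\big).
\]
The lemma again follows from~\eqref{XZ}.
\end{proof}

\subsection*{Proof of Theorem~\ref{main}}

Put $p=\varphi n\Lambda2^{-n}$. For an arbitrary start, let $q_1$ and $q_0$ be the probabilities that $X$ is all red, and all blue, at time $\Lambda_0+\Lambda$. Lemmas~\ref{rich} and~\ref{flux} give $q_1\ge p(1-n^{-3}-q_0)$. The same holds with the colours exchanged, so
\[
q_0+q_1\ge\frac{2p(1-n^{-3})}{1+p}.
\]
This bound is valid from every start. Applying it to successive periods and using~\eqref{Ttau},
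\[
\E T\le\frac{n(\Lambda_0+\Lambda)(1+p)}{2p(1-n^{-3})}=(1+O(n^{-3}))\,\frac{2^{n-1}}\varphi .
\]
If $\lambda>0$, this is less than $2^{n-1}-1=h_1\le h_n^*$.

Suppose that $\lambda=0$. On $K_n$, the process $X$ is the hypercube walk until it reaches consensus. Starting it with one blue vertex, and splitting at time $\Lambda$, gives $h_1\le n\Lambda+\beta h^*_n$. Hence $h_n^*\ge(1-n^{-3})2^{n-1}/\beta$. Since $\varphi\ge\beta(1+1/(2n^2))$, we again have $\E T<h_n^*$.\qed

\section{Push voting on general graphs}\label{secpush}

We now prove Theorem~\ref{push}. Let each discordant vertex push at rate $1$. The jump chain of this process is push voting. If $\tau$ is its consensus time, then $\E T\ge\E\tau$.

\subsection*{Lower bound}

Put $\delta=1/\log n$ and $M=\lfloor\delta\sqrt n\rfloor$. Take two \emph{blocks}, with $\lfloor n/2\rfloor$ and $\lceil n/2\rceil$ vertices. Each block is a complete bipartite graph between $M$ \emph{hubs} and the remaining \emph{outer} vertices. Join a hub of one block to a hub of the other. Colour one block red and the other blue. With $M=1$ this would be the double star of~\cite{CDFR}. With many hubs, the outer vertices keep almost all the hubs in their majority colour, and the hubs then suppress the minority.

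Consider the block which starts blue. Let it have $\ell\sim n/2$ outer vertices, of which $r$ are red, and let $a$ of its hubs be red. Put
\[
r^*=\lfloor(\tfrac12-\delta)\ell\rfloor,\qquad\eps=\frac M{4\ell},\qquad\theta=\frac{\delta M}4,\qquad\Phi=\theta^re^{\eps a^2}.
\]
We bound the drift of $\Phi$ while $r<r^*$. Allowing for the joining edge,
\begin{itemize}
\item $a$ increases at rate at most $r+1\le(\frac12-\delta)\ell$;
\item if $a\ge1$, then $a$ decreases at rate at least $\ell-r\ge(\frac12+\delta)\ell$;
\item $r$ increases at rate at most $a$;
\item if $r\ge1$, then $r$ decreases at rate at least $M-a-1$.
\end{itemize}

We have $\eps(2M+1)\le\delta$. For $0\le z\le\delta$, also $e^z-1\le(1+\delta)z$ and $1-e^{-z}\ge(1-\delta)z$. So for $a\ge1$, changes of $a$ contribute to the drift at most $\Phi$ times
\[
\eps\ell\Big(\frac{1-\delta}2(2a+1)-\frac12(2a-1)\Big)\le\frac M4(1-\delta a)=\frac M4-a\theta .
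\]
The final bound also holds for $a=0$.

If $r\ge1$, changes of $r$ contribute at most $\Phi$ times
\[
a(\theta-1)-(M-a-1)(1-1/\theta)\le a\theta-M/2,
\]
and the total drift is negative. If $r=0$, they contribute at most $a\theta\Phi$, and $\Phi\le e^M$. In all cases the drift is at most $Me^M/4$.

Define $\Phi'$ in the same way for the other block, with the colours exchanged. Let $\zeta\le\tau$ be the first time that either block reaches its value of $r^*$. Applying Dynkin's formula to $\Phi+\Phi'$,
\[
\theta^{(1/4-o(1))n}\le\E[\Phi_\zeta+\Phi'_\zeta]\le2+Me^M\,\E\zeta .
\]
Since $\theta=n^{1/2-o(1)}$ and $M\le\sqrt n$, we obtain $\E T\ge n^{(1/8-o(1))n}$.

\subsection*{Upper bound}

We show that the minority can be recoloured at a cost of $n^{1/2+o(1)}$ per vertex. The idea is to require recoloured vertices to stay red, except for a few vertices of high degree.

Put $\delta=1/\log n$ and $m=\lceil\sqrt n\log^2n\rceil$. By the Chernoff bound for a random set, there is $Q\subseteq V$ with $|Q|\le2\delta n$, such that every vertex $v$ of degree at least $m$ has at least $\delta d(v)/2$ neighbours in $Q$.

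An \emph{attempt} starts from a configuration with at most $n/2$ blue vertices, after exchanging the colours if necessary. Let $B$ be the set of vertices which have been blue throughout the attempt, and call all other vertices \emph{reached}. An \emph{advance} is a step which removes a vertex from $B$. We maintain a set $F$ of at most $\sqrt n$ reached vertices, initially empty. Reached vertices outside $F$ are \emph{held}.

The attempt fails if a held vertex turns blue. At certain times we \emph{prescribe} a particular push, and the attempt also fails if this is not the next step. Each prescribed push occurs with probability at least $n^{-2}$.

Group the advances into \emph{rounds} of $m$. Let $U$ be the set of reached vertices which had at least $2m$ neighbours in $B$ at the start of the current round. Thus $U$ only grows during a round. Its vertices have at least $m$ neighbours in $B$, while other reached vertices have fewer than $2m$. As long as $B\ne\emptyset$, proceed as follows.
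\begin{enumerate}
\item[(a)] If a vertex of $Q\cap B$ has a reached neighbour, prescribe a push to it from that neighbour. If the neighbour is blue, first prescribe a push making it red.
\item[(b)] Otherwise, set $F=U$ if $|U|\le\sqrt n$, and $F=\emptyset$ if not. Then wait for an advance.
\end{enumerate}
When $B=\emptyset$, set $F=\emptyset$. Whenever a blue vertex is to leave $F$, first prescribe a push making it red. An attempt which does not fail thus ends in consensus.

A vertex $v$ enters $F$ only when all its neighbours in $Q$ are reached. So each $v\in F$ has at least
\begin{equation}\label{held}
\delta d(v)/2-\sqrt n\ge\delta d(v)/4
\end{equation}
held neighbours. In particular, all the prescribed pushes are possible. Vertices leave $F$ on at most two occasions in each round, and once at the end. The number of prescribed pushes is therefore at most $2|Q|+O(n^{3/2}/m)=O(n/\log n)$.

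\begin{lemma}\label{wait}
Each wait in (b) ends in an advance, rather than failure, with probability at least $1/(7m)$.
\end{lemma}

\begin{proof}
If $|U|>\sqrt n$, then all reached vertices are red, and more than $\sqrt n$ of them are discordant. The next step is an advance with probability at least $1/\sqrt n$.

Otherwise $F=U$. Let $J$ be the number of edges between $B$ and the held vertices. Failure occurs at rate at most $J+|U|$. A held vertex has at most $3m$ blue neighbours, so advances occur at rate at least $J/(3m)$. If $J\ge|U|$, then $J\ge1$ by connectivity, and the claim follows.

Suppose that $J<|U|$, so that the failure rate is at most $2\sqrt n$. During the wait, the state is the colouring of $U$. Let $p_0$ be the probability of an advance when $U$ starts all blue, and let $p_1$ be its minimum over the other colourings. Put $\Delta=(p_1-p_0)_+$, and let $D\ge2m$ be the largest degree of a vertex of $U$.

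When $U$ is all blue, \eqref{held} shows that at least $\delta D/4$ held vertices are discordant. Each of their pushes is an advance or makes a vertex of $U$ red. The first-step equation at this state gives
\[
(\delta D/4)\,\Delta\le2\sqrt n\,p_0 .
\]
Hence $D\Delta\le8\sqrt n\,p_1/\delta$, and in particular $\Delta\le p_1/2$.

A red vertex of $U$ has at least $m$ neighbours in $B$, and at most $\sqrt n$ other blue neighbours. So it causes advances at rate at least $1/2$. It is recoloured at rate at most $D$. The first-step equation at a colouring which attains $p_1$ gives
\[
\tfrac12(1-p_1)\le2\sqrt n\,p_1+D\Delta .
\]
Therefore $p_1\ge\delta/(20\sqrt n)$, and $\min(p_0,p_1)\ge p_1/2\ge1/(7m)$.
\end{proof}

There are at most $n/2$ advances. So, from any start, an attempt succeeds with probability at least
\[
n^{-O(n/\log n)}(7m)^{-n/2}=n^{-(1/4+o(1))n}.
\]
From any state during a wait, the wait ends within two steps with probability at least $n^{-4}$, using the same pushes as in (a). Hence an attempt has expected length $O(n^5)$. Starting a new attempt after each failure gives $\E T\le n^{(1/4+o(1))n}$, and completes the proof of Theorem~\ref{push}.\qed

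\end{document}
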